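# Learning the Ising Model with Convolutional Generative Neural Networks: Optimal Accuracy at and near Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convolutional variational autoencoders (VAEs) reproduce many features of the two-dimensional Ising model, but they are least reliable close to the critical temperature. To understand this limitation, we determine their best possible accuracy as a function of the receptive radius $R$ of the decoder and the correlation length $\xi$. We prove that the smallest gap per spin between the VAE loss and the entropy of the data is $R^{-2}\exp[-\Theta(R/\xi)]$, uniformly on both sides of the transition. At criticality it is of order $R^{-2}$, without logarithmic corrections. The lower bound holds for all weights, widths, and encoders, and it persists when global latent variables carry a subextensive amount of information. The upper bound is attained by an explicit decoder with four Gaussian latent variables per cell. We also show that a standard diagonal Gaussian encoder reaches the optimal order at criticality.

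## I. Introduction

Generative neural networks have become a common tool in statistical physics. Restricted Boltzmann machines (RBMs) have been trained on thermal spin configurations [1,2], and variational autoencoders (VAEs) [3] have been used to identify order parameters [4]. D'Angelo and Böttcher [5] compared both architectures on the $32\times32$ Ising model. They found that one convolutional VAE can capture magnetization, energy, and spin correlations at several temperatures. They also found that its convolutional layers matter and that, unlike an RBM, it struggles near the critical temperature $T_c$.

These observations leave open how accurate a convolutional network can be. Biroli, Welling, and Vitelli [6] showed that the latent variables of a VAE must carry the mutual information between two parts of the system. For $N$ critical Ising spins, they deduced a requirement of order $\sqrt N$. Difficulties at long correlation lengths have also been reported for local score and flow models [7,8]. On the constructive side, Gibbs states can be assembled from local patches when correlations decay exponentially [9,10]. The Ising model above $T_c$ is even an exact local function of independent noise, with a random radius [11,12]. At $T_c$, however, exponential decay fails and such a function must inspect a region of infinite mean volume [11]. The elementary alternative is to generate independent patches of size $R$. The area law [13] bounds its error per spin by $O(1/R)$.

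We go beyond these results in three ways. First, we prove a lower bound for every convolutional VAE at every temperature, including networks with global latent variables. Second, we construct a decoder that matches this bound up to constants in the prefactor and in the exponent. At $T_c$, it improves the error from $1/R$ to the optimal order $1/R^2$. Its main ingredient is a bound on the influence of one set of spins on another, valid for arbitrary fields, which we derive from the inequality of Ding, Song, and Sun [14]. Third, we show that diagonal Gaussian encoders, as used in Ref. [5], also attain the order $1/R^2$.

In Sec. II, we define the networks, and in Sec. III we introduce our measure of accuracy. We state and prove the results in Sec. IV and discuss them in Sec. V. The required percolation estimates are derived in App. A.

## II. Generative models

We consider spins $\sigma_x\in\{-1,1\}$ on $\Lambda=\{1,\dots,L\}^2$ and set $N=L^2$. Distances are measured in the maximum norm.

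### A. Convolutional variational autoencoder

We allow two kinds of latent variables: a global variable $g$ and finitely many local variables $z=(z_y)$, attached to sites $y\in\mathbb Z^2$. Each may be a vector. Under the prior $\pi$, the variable $g$ and all $z_y$ are independent. A Bernoulli decoder with *receptive radius* $R$ has the form

$$
q(\sigma|g,z)=\prod_{x\in\Lambda}q_x\big(\sigma_x\,\big|\,g,(z_y)_{|y-x|\le R}\big). \tag{1}
$$

The functions $q_x$ are arbitrary probabilities in $[0,1]$ and may depend on the temperature, as in a conditional VAE. We write $q_g$ for the law of $\sigma$ given $g$, and $q$ for the law of $\sigma$. Under $q_g$, sets of spins at pairwise distances larger than $2R$ are mutually independent.

A fully convolutional decoder has no global variable. A decoder whose latent variables all enter through a fully connected layer, as in Ref. [5], corresponds to $R=0$ with all latent variables included in $g$.

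### B. Restricted Boltzmann machine

An RBM with one hidden unit per bond represents the Ising model exactly at any inverse temperature $\beta$ (see, e.g., Ref. [15]), because

$$
\sum_{h=\pm1}e^{wh(\sigma_x+\sigma_y)}=2e^{\beta}e^{\beta\sigma_x\sigma_y}\quad\text{if }\cosh 2w=e^{2\beta}. \tag{2}
$$

Its samples, however, come from a Markov chain. Running $k$ block Gibbs steps from independent spins defines a decoder of the form (1) with $R\le k$. Its local latent variables are the initial spins and the random numbers used in the updates.

## III. Measuring accuracy

Let $\mu$ be the data distribution, $\mathcal S$ its entropy, and $e(g,z|\sigma)$ an arbitrary encoder. Training maximizes the mean evidence lower bound (ELBO), which cannot exceed $-\mathcal S$. We measure accuracy by the *gap*

$$
\Gamma=-\langle\mathrm{ELBO}\rangle_\mu-\mathcal S=D_{\rm KL}\big(\mu(\sigma)e(g,z|\sigma)\,\big\|\,\pi(g,z)q(\sigma|g,z)\big). \tag{3}
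$$

We have $\Gamma\ge D_{\rm KL}(\mu\|q)$, with equality if the encoder is the exact posterior. The information spent on the global variable is the *global rate*

$$
\mathcal I=\big\langle D_{\rm KL}\big(e(g|\sigma)\,\|\,\pi(g)\big)\big\rangle_\mu. \tag{4}
$$

Let $\mu_g$ be the conditional law of $\sigma$ given $g$ under $\mu(\sigma)e(g|\sigma)$. Data processing and the chain rule [16] give

$$
\Gamma\ge\mathbb E_g\,D_{\rm KL}(\mu_g\|q_g),\qquad \mathcal I\ge I(\sigma;g), \tag{5}
$$

where $I$ denotes mutual information. We write $d_{\rm TV}$ for the total variation distance and use Pinsker's inequality $D_{\rm KL}\ge2d_{\rm TV}^2$.

## IV. Learning the Ising model

We now take $\mu(\sigma)\propto\exp(\beta\sum_{\langle x,y\rangle}\sigma_x\sigma_y)$ with $\beta=1/T$. All spins outside $\Lambda$ are fixed to $+1$, which selects the positively magnetized phase below $T_c$. For $\Omega\subset\Lambda$, we denote by $\gamma_\Omega^\tau$ the Ising measure on $\Omega$ with boundary spins $\tau$. We set

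$$
\xi=\max\{1,|\beta-\beta_c|^{-1}\},\qquad \beta_c=\tfrac12\ln(1+\sqrt2),
$$

so that $\xi=\infty$ at $T_c$. Up to a constant factor, this is the correlation length.

Throughout, $\beta$ ranges over a fixed compact subinterval of $(0,\infty)$. The positive constants $c$ and $C$ depend only on this interval and may change from line to line.

**Theorem 1.** If $L\ge16(R+1)$, every VAE with receptive radius $R\ge0$ satisfies

$$
\Gamma+\mathcal I\ge c\,\frac{N}{(R+1)^2}\,e^{-CR/\xi}. \tag{6}
$$

**Theorem 2.** If $L\ge R\ge4$, there is a VAE with receptive radius at most $R$, a standard normal prior, and no global variable, such that

$$
\Gamma=D_{\rm KL}(\mu\|q)\le C\,\frac{N}{R^2}\,e^{-cR/\xi}. \tag{7}
$$

Its encoder is a product of truncated Gaussians.

**Theorem 3.** If $R=4\ell$ with $\ell\in\mathbb N$ and $R$ divides $L+1$, there is a VAE with receptive radius $R$, a standard normal prior, no global variable, and a diagonal Gaussian encoder, such that $\Gamma\le CN/R^2$.

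For fully convolutional VAEs, Theorems 1 and 2 together yield

$$
\inf\frac{\Gamma}{N}=R^{-2}\exp\big[-\Theta(R/\xi)+O(1)\big]. \tag{8}
$$

The same law holds for the smallest value of $D_{\rm KL}(\mu\|q)/N$. At fixed $R$ and $N\to\infty$, it is unchanged by global variables with $\mathcal I=o(N)$.

### A. Crossing probabilities

We use the random-cluster (FK) representation with bond parameter $p=1-e^{-2\beta}$ and cluster weight 2 [17]. Spins are obtained by giving the clusters independent fair signs, except that a cluster attached to a fixed boundary takes the boundary sign.

FK measures satisfy the FKG inequality and the domain Markov property, and they increase with $p$ and with the wiring of the boundary. Closed bonds define a dual FK model at an inverse temperature $\beta^*$ on the other side of $\beta_c$, with a comparable value of $\xi$. We enlarge our interval so that it is invariant under this duality.

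An *$n$-annulus* is the region between a rectangle $S$ with sides at most $2n$ and the sites at distance $n$ from $S$. Let $\theta_n$ be the largest probability that an open path crosses an $n$-annulus. The maximum is over all such annuli and all wirings of their inner and outer boundaries.

**Lemma 1.**

(a) If $n\le\xi$ or $\beta\le\beta_c$, then $\theta_n\le1-c$.

(b) If $\beta\le\beta_c$, then $\theta_n\le Ce^{-cn/\xi}$.

(c) Under any boundary conditions, a rectangle with sides between $n$ and $16n$ is crossed in a prescribed direction by an open path with probability at least $ce^{-Cn/\xi}$. The same holds for dual paths.

These are standard consequences of known near-critical estimates (see App. A).

### B. Bounding the gap from below

We first identify a correlation at scale $R$ that no boundary condition can remove. Set $r=2R+2$, $\Omega=\{|x|<4r\}$, and $Q=\{|x|\le r\}$. Let $X$ denote the spins in $Q$ and $Y$ the spins in the ring $\{2r\le|x|\le3r\}$.

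**Lemma 2.** Let $\nu$ be the law of $(X,Y)$ under any mixture of the measures $\gamma_\Omega^\tau$. If $X$ and $Y$ are independent under $\nu'$, then $d_{\rm TV}(\nu,\nu')\ge\delta$, where $\delta=ce^{-CR/\xi}$.

*Proof.* Let $F_\pm$ be the event that the ring contains a nearest-neighbor circuit of $\pm$ spins around $Q$. By monotonicity, $\gamma^\tau_\Omega(F_+)\ge\gamma^-_\Omega(F_+)$.

In the FK representation of $\gamma_\Omega^-$, we require a dual circuit in $\{3r<|x|<4r\}$ and an open circuit in the ring. Each can be built from four rectangle crossings, and the two events depend on disjoint sets of bonds. By Lemma 1(c), FKG, and the domain Markov property, both occur with probability at least $ce^{-Cr/\xi}$. The open circuit is then disconnected from the boundary and has sign $+$ with probability $1/2$. Using spin-flip symmetry, we obtain

$$
\gamma^\tau_\Omega(F_\pm)\ge\alpha:=ce^{-Cr/\xi}\quad\text{for all }\tau. \tag{9}
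$$

Next, define

$$
f(X)=\mathbf 1[\text{a plus path crosses }Q\text{ horizontally}]-\mathbf 1[\text{a minus path crosses }Q\text{ horizontally}].
$$

This function is increasing and odd, and $|f|\le1$. Let $\kappa=\gamma^+_\Omega(f)$.

Given any FK configuration, the conditional mean of $f$ under $\gamma_\Omega^+$ is nonnegative. Indeed, it would vanish if the boundary cluster also had a fair sign. Suppose now that open paths cross $Q$ vertically and $[-r,4r]\times[-r,r]$ horizontally. These paths meet and reach the boundary, so they carry plus spins and block every horizontal minus crossing of $Q$. Hence $f=1$ on this event, and Lemma 1(c) with FKG gives $\kappa\ge ce^{-Cr/\xi}$.

On $F_+$, we condition on the outermost plus circuit in the ring and on all spins outside it. The interior is then an Ising model with plus boundary conditions on a subset of $\Omega$, so the conditional mean of $f$ is at least $\kappa$. The argument for $F_-$ is symmetric. Averaging over $\tau$ gives

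$$
\nu(f\mathbf 1_{F_+})\ge\alpha\kappa,\qquad \nu(f\mathbf 1_{F_-})\le-\alpha\kappa. \tag{10}
$$

Under $\nu'$, the two expectations equal $\nu'(f)\nu'(F_\pm)$ and cannot have opposite signs. One of them therefore differs from its value under $\nu$ by at least $\alpha\kappa$. Thus $d_{\rm TV}(\nu,\nu')\ge\alpha\kappa/2$. Since $r/\xi\le2R/\xi+2$, the claim follows. ∎

*Proof of Theorem 1.* Place $M=\lfloor L/(8r)\rfloor^2$ translates of $\Omega$ in $\Lambda$, with centers spaced by $8r$. Let $W_k=(X_k,Y_k)$ be the variables of the $k$th translate, and let $\mu_g^k$ and $q_g^k$ be their laws under $\mu_g$ and $q_g$.

Under $q_g$, all $2M$ variables $X_k,Y_k$ are independent. The KL divergence from a product measure is superadditive, so Eq. (5) gives

$$
\Gamma\ge\sum_k\mathbb E_g\,D_{\rm KL}(\mu_g^k\|q_g^k). \tag{11}
$$

Let $\tau$ denote the spins outside all translates. Under $\mu$, the $W_k$ are independent given $\tau$, with Ising laws $\gamma_k^\tau$. Set $\nu_g^k=\mathbb E[\gamma_k^\tau|g]$. Conditional independence and joint convexity of the KL divergence give

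$$
\mathcal I\ge I(W_1,\dots,W_M;g\,|\,\tau)\ge\sum_kI(W_k;g\,|\,\tau)\ge\sum_k\mathbb E_g\,D_{\rm KL}(\mu_g^k\|\nu_g^k). \tag{12}
$$

By Pinsker's inequality, the triangle inequality, and Lemma 2,

$$
D_{\rm KL}(\mu_g^k\|q_g^k)+D_{\rm KL}(\mu_g^k\|\nu_g^k)\ge d_{\rm TV}(\nu_g^k,q_g^k)^2\ge\delta^2 .
$$

Adding Eqs. (11) and (12) yields $\Gamma+\mathcal I\ge M\delta^2$, which is Eq. (6). ∎

### C. Comparing boundary conditions

Our decoder will replace distant spins that it cannot see by plus spins. To bound the resulting error, we use the following result [14, Theorem 1.1]. For an Ising ferromagnet on a finite graph, real fields $b$, fields $h$ with values in $[0,\infty]$, and any vertex $o$,

$$
\langle\sigma_o\rangle_{b+h}-\langle\sigma_o\rangle_{b-h}\le\langle\sigma_o\rangle_h-\langle\sigma_o\rangle_{-h}. \tag{13}
$$

This inequality is usually applied to the influence on a single spin (see, e.g., Ref. [18]). We apply it to the joint law of a macroscopic set.

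**Lemma 3.** Let $P$ be an Ising measure with coupling $\beta$ on a finite subgraph of $\mathbb Z^2$, with arbitrary real site-dependent fields. Let $A$ lie in a rectangle $S$ with sides at most $2n$, and let $U$ have distance at least $n$ from $S$. Then, for all configurations $s$ and $y$,

$$
\left|\ln\frac{P(\sigma_A=s\,|\,\sigma_U=y)}{P(\sigma_A=s\,|\,\sigma_U\equiv+)}\right|\le4\operatorname{artanh}\theta_n. \tag{14}
$$

*Proof.* The FKG lattice condition is preserved under marginalization [19]. Hence $\psi(s,y)=\ln P(\sigma_A=s,\sigma_U=y)$ is supermodular. Consequently,

$$
v(s,y)=\psi(s,y)-\psi(s,-)-\psi(-,y)+\psi(-,-)
$$

is increasing in both arguments and satisfies $0\le v\le\Delta:=v(+,+)$. As a function of $s$,

$$
P(s|y)\propto P(s|+)\,e^{v(s,y)-v(s,+)}.
$$

The exponent lies in $[-\Delta,0]$. After normalization, the left side of Eq. (14) is therefore at most $\Delta$.

The number $\Delta$ involves only configurations that are constant on $A$ and on $U$. We may thus contract these sets to two vertices $a$ and $u$, which gives another ferromagnet. The joint law of the two contracted spins is proportional to

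$$
\exp(K\sigma_a\sigma_u+h_a\sigma_a+h_u\sigma_u),\qquad \Delta=4K .
$$

Changing the external field at $a$ shifts $h_a$ and leaves $K$ unchanged. We choose this field so that $h_a=0$. Then $\langle\sigma_a\rangle=\pm\tanh K$ when $\sigma_u=\pm1$. Equation (13), with $o=a$, $h=\infty$ at $u$, and $h=0$ elsewhere, gives

$$
\tanh K\le\langle\sigma_a\sigma_u\rangle_0,
$$

where the right side is evaluated with all fields set to zero.

By the Griffiths inequality, this correlation can only increase if we restore all lattice bonds, merge all of $S$ with $a$, and merge all sites at distance at least $n$ from $S$ with $u$. It then equals the FK probability of crossing an $n$-annulus whose two boundaries are separately wired. Thus $\tanh K\le\theta_n$. ∎

We now average over the data and include temperatures below $T_c$.

**Lemma 4.** Let $A\subset\Omega\subset\Lambda$, and split the outer boundary of $\Omega$ into two sets $B$ and $U$. Suppose that $A$ lies in a rectangle $S$ with sides at most $2\ell$, at distance at least $\ell$ from $U$. Let $k_A(\cdot|\sigma_B)$ be the law of the spins in $A$ for the Ising model on $\Omega$ with boundary spins $\sigma_B$ on $B$ and $+1$ on $U$. Then

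$$
\delta_A:=\Big\langle D_{\rm KL}\big(\gamma_\Omega^\sigma|_A\,\big\|\,k_A(\cdot|\sigma_B)\big)\Big\rangle_\mu\le Ce^{-c\ell/\xi}. \tag{15}
$$

*Proof.* The spins on $B$ act as fields, so Lemma 3 gives $\delta_A\le4\operatorname{artanh}\theta_\ell$. If $\beta\le\beta_c$ or $\ell\le\xi$, the claim follows from Lemma 1(a,b).

Suppose therefore that $\beta>\beta_c$ and $\ell>\xi$. Set $m=\lfloor\xi\rfloor$ and divide $A$ into at most $C(\ell/\xi)^2$ pieces $A_j$, each contained in a subrectangle of $S$ with sides at most $m$. Let $P_j$ be the law of the spins in $A_j$, given the boundary spins and the earlier pieces. Let $P_j^+$ be the same law with plus spins on $U$. The chain rule gives $\delta_A=\sum_j\langle D_{\rm KL}(P_j\|P_j^+)\rangle_\mu$.

The earlier pieces also act as fields. Lemma 3 with $n=m$ and Lemma 1(a) imply $|\ln(P_j/P_j^+)|\le C$, and hence

$$
D_{\rm KL}(P_j\|P_j^+)\le\sum_s\big[P_j(s)-P_j^+(s)\big]\ln\frac{P_j(s)}{P_j^+(s)}\le C\,d_{\rm TV}(P_j,P_j^+). \tag{16}
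$$

We bound this distance by disagreement percolation [20]. Couple the two conditional measures monotonically, one site at a time, with the measure that has plus spins on $U$ as the upper one. At each step, reveal an unpinned site of $\Omega$ adjacent to a minus site of $U$ or to a revealed site that is minus in the lower configuration. When no such site remains, the unrevealed region has identical boundary spins in both configurations, and we fill it identically. A disagreement in $A_j$ thus requires a minus path from $U$ to $A_j$ in the lower configuration. Averaging gives

$$
\big\langle d_{\rm TV}(P_j,P_j^+)\big\rangle_\mu\le\mu(\text{a minus path of diameter at least }\ell\text{ meets }S). \tag{17}
$$

The minus cluster containing this path is finite. Its outer contour separates opposite spins and is therefore a dual FK circuit. This circuit has diameter at least $\ell$ and surrounds a site of $S$.

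We may assume $\ell\ge4$, since otherwise the bound $Ce^{-c\ell/\xi}$ on a probability is trivial. If the diameter lies in $[2^i\ell,2^{i+1}\ell)$, the circuit meets one of a bounded number of grid squares of side $n_i=\lfloor2^i\ell/4\rfloor$ and crosses the $n_i$-annulus around that square. The dual model has free boundary conditions and inverse temperature $\beta^*<\beta_c$. By Lemma 1(b), the right side of Eq. (17) is at most

$$
C\sum_{i\ge0}e^{-c2^i\ell/\xi}\le Ce^{-c\ell/\xi}.
$$

Summing Eq. (16) over the pieces and decreasing $c$ to absorb the factor $(\ell/\xi)^2$ proves the claim. ∎

### D. Constructing the decoder

*Proof of Theorem 2.* Set $\ell=\lfloor R/4\rfloor$. We generate the spins in three stages, in the manner of the patching scheme of Ref. [9]. For every $u\in4\ell\mathbb Z^2$, we define the following blocks $A$ and domains $\Omega$.

1. **Square.** The block is $u+[-\ell,\ell]^2$ and its domain is $u+(-2\ell,2\ell)^2$. The whole boundary of the domain belongs to $U$.
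2. **Bridges.** The horizontal block is $u+(\ell,3\ell)\times[-1,1]$ and its domain is $u+(\ell,3\ell)\times[-\ell,\ell]$. The left and right boundaries lie in two squares and form $B$. The top and bottom boundaries form $U$. The vertical block is defined by exchanging the coordinates.
3. **Face.** The block consists of the sites of $u+(0,4\ell)^2$ that belong to no square or bridge. It is its own domain, and its whole boundary forms $B$.

All blocks and domains are intersected with $\Lambda$, and boundary sites outside $\Lambda$ are assigned to $B$. The blocks partition $\Lambda$, and there are at most $CN/R^2$ of them. We order them by stage and define

$$
q(\sigma)=\prod_Ak_A(\sigma_A|\sigma_B), \tag{18}
$$

with $k_A$ as in Lemma 4.

No domain contains a site of an earlier block, and all spins in $B$ are known before $A$ is generated. The law of $\sigma_A$ under $\mu$, given all earlier blocks, is therefore a mixture of the laws $\gamma_\Omega^\sigma|_A$ with fixed $\sigma_B$. The chain rule and convexity give

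$$
D_{\rm KL}(\mu\|q)\le\sum_A\delta_A. \tag{19}
$$

For faces, $U$ is empty and $\delta_A=0$. Squares and bridges satisfy the assumptions of Lemma 4. This proves the inequality in Eq. (7).

It remains to realize $q$ as a VAE. We give each block one standard normal variable $z_A$ and attach the four variables belonging to $u$ to that site. Given the decoded spins on $B$, we divide the real line into intervals with Gaussian masses $k_A(s|\sigma_B)$. The decoder outputs the configuration $s$ whose interval contains $z_A$.

A spin in the cell $u+[0,4\ell]^2$ depends only on the variables at the four corners of that cell. The receptive radius is therefore at most $4\ell$. The latent vectors that decode to a given $\sigma$ form a product of intervals, so the exact posterior is a product of truncated Gaussians. Using it as the encoder gives $\Gamma=D_{\rm KL}(\mu\|q)$. ∎

The same rule is applied in every cell, with plus spins as padding, and the temperature enters only as an input to $k_A$. The construction is thus one conditional decoder with stride $4\ell$ for all temperatures. At $T_c$, each block costs a bounded number of nats, although it joins $\Theta(R)$ bonds to its neighbors.

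### E. Using Gaussian encoders

A Gaussian encoder cannot keep $z_A$ inside a prescribed interval, and a decoding error could spread to later blocks. We control both effects with the nested intervals of arithmetic coding [16], so that errors typically affect only a few spins that no later block reads.

*Proof of Theorem 3.* Since $4\ell$ divides $L+1$, the lines bordering $\Lambda$ are grid lines. We omit the bridges on these lines and add their sites to the adjacent faces. The bound (19) is unaffected.

Every square and every remaining bridge now contains at least $\ell-1$ spins that belong to no set $B$. These are the interior of the square and the middle row of the bridge. We order the spins $s_1,\dots,s_n$ of each block so that these unread spins come last. Note that $n\le16\ell^2$.

Under both $\mu$ and $k_A$, the probability of either value of a spin, given any other spins, lies in $[\eta,1-\eta]$ with $\eta=(1+e^{8\beta})^{-1}$. Given $\sigma_B$, we divide $[-1,1)$ recursively into intervals $J(s_1,\dots,s_j)$ of length $2k_A(s_1,\dots,s_j|\sigma_B)$. In each division, the minus interval lies to the left of the plus interval.

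The decoder proceeds stage by stage, using the spins already decoded on $B$. It selects the word $\hat s$ whose interval contains $z_A$, or the nearest word if $z_A\notin[-1,1)$. Its final Bernoulli layer outputs $\hat s_j$ with probability $1-\epsilon_j$, where $\epsilon_j=(n-j+2)^{-2}$.

The encoder draws the variables $z_A$ independently. The mean of $z_A$ is the midpoint $z^0$ of $J(\sigma_A)$, and its standard deviation is $w=k_A(\sigma_A|\sigma_B)$. Both are computed from the true spins. Since $|z^0|\le1$ and $w\le1$,

$$
D_{\rm KL}\big(\mathcal N(z^0,w^2)\|\mathcal N(0,1)\big)=\ln\frac1w+\frac{(z^0)^2+w^2-1}{2}\le\ln\frac1w+\frac12. \tag{20}
$$

The total KL term of the ELBO is thus at most $-\ln q(\sigma)$ plus $1/2$ per block, with $q$ as in Eq. (18).

To bound the reconstruction term, we first decode each block using the true $\sigma_B$. Fix $j$ and put $i=\lfloor(n-j)/2\rfloor$. With $\mu$-probability at least $1-2(1-\eta)^i$, both signs occur among $s_{j+1},\dots,s_{j+i}$.

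In that case, each endpoint of $J(s_1,\dots,s_j)$ is separated from $J(\sigma_A)$ by an interval discarded at some step $t\le j+i$. Its length is at least

$$
2\eta\,k_A(s_1,\dots,s_{t-1}|\sigma_B)\ge2\eta\,w\,(1-\eta)^{-i}.
$$

By Chebyshev's inequality, $z_A$ then leaves $J(s_1,\dots,s_j)$ with probability at most $(1-\eta)^{2i}/(4\eta^2)$. Altogether,

$$
\Pr(\text{one of the first }j\text{ spins is decoded incorrectly})\le Ce^{-c(n-j)}. \tag{21}
$$

In particular, the spins of a block that later stages read are all correct, except with probability $Ce^{-c\ell}$.

Each block depends on at most eight earlier blocks. Unless one of them has such an error, the actual decoder uses the true $\sigma_B$. It therefore satisfies

$$
\Pr(\hat s_j\ne s_j)\le Ce^{-c(n-j)}+Ce^{-c\ell}.
$$

The mean reconstruction loss of a block is at most

$$
\sum_{j=1}^n\Big[2\epsilon_j+\Pr(\hat s_j\ne s_j)\ln\frac1{\epsilon_j}\Big]\le C+C\ell^2\ln(2\ell)\,e^{-c\ell}\le C. \tag{22}
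$$

Equations (19), (20), and (22) give $\Gamma\le D_{\rm KL}(\mu\|q)+CN/R^2\le CN/R^2$. ∎

## V. Conclusions and Discussion

We determined how accurately a convolutional VAE can represent the two-dimensional Ising model. According to Eq. (8), a small gap $\varepsilon$ per spin requires, and is achieved by, a receptive radius

$$
R\asymp\begin{cases}\varepsilon^{-1/2},&\varepsilon\xi^2\gtrsim1,\\[2pt] \xi\ln\dfrac1{\varepsilon\xi^2},&\varepsilon\xi^2\ll1.\end{cases}
$$

At a fixed radius, the optimal gap is largest, up to a constant factor, in a window $|T-T_c|\lesssim1/R$. The critical region is therefore the hardest one for this class of networks regardless of how they are trained. This is consistent with the observations of Ref. [5].

Theorem 1 also distinguishes the architectures. If all latent variables are global, a small gap per spin requires a rate of order $N$ at every temperature. This exceeds the order $\sqrt N$ stated in Ref. [6], although the criterion given there also yields order $N$ for exact models when it is applied to a checkerboard partition. With local latent variables, no global rate is needed to reach the gap in Eq. (7). Finally, the local RBM in Eq. (2) has no representation error, but after $k$ sampling steps from independent spins its KL divergence per spin at $T_c$ is still at least $c/k^2$ on large lattices.

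The choice of boundary conditions is not essential for the critical law. The proof of Theorem 1 uses only conditional laws inside cells and applies unchanged on a torus. For $T\ge T_c$, Lemma 4 holds for every boundary configuration, so Theorem 2 also applies on a torus whose side is a multiple of $4\ell$ and at least $8\ell$. Below $T_c$, an equal mixture of the plus and minus ensembles satisfies the bound (7) after adding one global sign, with $\mathcal I\le\ln2$.

Our results concern representation. We do not bound the number of weights needed to implement the decoder, and we do not show that gradient descent finds it. The constants are not explicit, so the theorems give scaling laws and no numerical predictions for $L=32$. Future work could determine the sharp constant in the exponent of Eq. (8) and whether diagonal Gaussian encoders also attain the exponential factor away from $T_c$.

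## Appendix A: Near-critical crossing estimates

We use two published results for the FK-Ising model. On our temperature interval, $|p-p_c|$ is comparable to $|\beta-\beta_c|$.

**(F1)** For $n\le\xi$, a rectangle with sides between $n$ and $16n$ is crossed in either prescribed direction with probability in $[c,1-c]$, under any boundary conditions. By duality, the same holds for dual paths. This is Theorem 1.3 of Ref. [21], which extends the critical result of Ref. [22].

**(F2)** For every $\zeta>0$, there is a constant $K_\zeta$ with the following property. For each $\beta<\beta_c$, there is an integer $n_0\le K_\zeta\xi$ such that an $n_0\times3n_0$ rectangle with wired boundary conditions is crossed in the short direction with probability at most $\zeta$. This is the upper bound on the characteristic length in Corollary 1.4 of Ref. [23], in dual form (see also Theorem 1.3 of Ref. [24]). For $\beta$ away from $\beta_c$, it follows from the near-critical case by monotonicity.

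*Proof of Lemma 1.* (a) A crossing of an $n$-annulus crosses one of four rectangles in the short direction. Their sides are $n$ and a length between $2n$ and $4n$. For $n\le\xi$, (F1) and FKG show that none of them is crossed with probability at least $c^4$. The case $\beta\le\beta_c$ follows from the case $\beta=\beta_c$ by monotonicity.

(b) The claim is trivial at $\beta_c$. For $\beta<\beta_c$, choose $\zeta$ with $8(4\zeta)^{1/16}\le e^{-1}$ and take $n_0$ from (F2). We may assume $n\ge12n_0$, since otherwise the bound holds for large $C$.

Tile the plane with squares of side $n_0$, and call a tile *bad* if an open path joins it to distance $n_0$. If the $n_0$-neighborhood of a tile lies in the annulus, the tile is bad with probability at most $4\zeta$, conditionally on all bonds outside that neighborhood.

Consider the part of a crossing between distances $3n_0$ and $n-3n_0$ from the inner rectangle. It yields a self-avoiding chain of $k=\lceil n/(2n_0)\rceil$ bad tiles whose neighborhoods lie in the annulus. There are at most $C(n/n_0)^2\,8^k$ such chains, and each contains at least $k/16$ tiles with disjoint neighborhoods. Hence

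$$
\theta_n\le C(n/n_0)^2\,8^k(4\zeta)^{k/16}\le Ce^{-cn/n_0}\le Ce^{-cn/\xi}.
$$

(c) For $n\le\xi$, this is (F1). Otherwise, set $m=\lfloor\xi\rfloor$ and consider a strip of width $m$ along the desired direction. It is crossed if $O(n/m)$ overlapping $m\times2m$ rectangles are crossed lengthwise and their overlaps are crossed transversally. By (F1) and FKG, this has probability at least $c^{O(n/m)}$. The same argument applies to dual paths. ∎
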